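\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Equilateral sets in direct sums of normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~J.~Swanepoel showed that the maximum size $e(X)$ of an equilateral set in a normed space $X$ satisfies $e(X\oplus_\infty Y)=e(X)e(Y)$ if one summand is a plane or Euclidean $3$-space, and left the problem open already for two Euclidean $4$-spaces.
We show that the product formula holds for any number of Euclidean summands of any dimensions, and that it fails by an exponential factor for spaces arbitrarily close to Euclidean.
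More generally, the supremum of $e(X\oplus_\infty Y)/e(Y)$ over all $Y$ is the fractional Borsuk number of $X$.
For $1\leq p<\infty$ we show that equilateral sets in an $\ell_p$ sum of a fixed number of Euclidean spaces have size at most linear in the dimension.
\end{abstract}

\maketitle

\section{Introduction}
All normed spaces $X, Y,\dots$ are real and of finite positive dimension.
We write $\E^d$ for Euclidean $d$-space, with inner product $x\cdot y$ and norm $\abs{x}$.
A subset of $X$ is \emph{$\lambda$-equilateral} if any two of its points are at distance $\lambda>0$, and $e(X)$ is the largest size of such a set.
Thus $e(\E^d)=d+1$, and Petty \cite{Petty} proved that always $e(X)\leq 2^{\dim X}$.
For $1\leq p\leq\infty$, the \emph{$\ell_p$ sum} $X_1\oplus_p\dots\oplus_p X_r$ consists of all $x=(x^1,\dots,x^r)$ with $x^l\in X_l$, normed by
\[ \norm{x}=\Bigl(\sum_{l=1}^r\norm{x^l}^p\Bigr)^{1/p} \quad (p<\infty), \qquad \norm{x}=\max_l\norm{x^l}\quad (p=\infty).\]
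Cartesian products of $1$-equilateral sets show that $e(X\oplus_\infty Y)\geq e(X)e(Y)$.
Swanepoel \cite[Section~3.1]{Survey} proved that $e(X\oplus_\infty Y)\leq b_f(X)e(Y)$, where the \emph{finite Borsuk number} $b_f(X)$ is the least $k$ such that every finite set of diameter $1$ in $X$ splits into $k$ sets of smaller diameter.
He deduced that
\begin{equation}\label{product}
e(X\oplus_\infty Y)=e(X)e(Y)
\end{equation}
if $\dim X\leq 2$ or $X=\E^3$, and pointed to $\E^4\oplus_\infty\E^4$ as perhaps the simplest sum left undecided.
Since Borsuk's conjecture is false, this approach cannot cover all Euclidean spaces.
Chen, Gui, Tang and Xiong \cite{CGTX} used the polynomial method to obtain $e(\E^a\oplus_\infty\E^b)\leq(a+1)(b+1)+1$.
For $p$ an even integer they gave an upper bound of order $(a+b)^{p/2}$ for $e(\E^a\oplus_p\E^b)$.
Lower bounds for $p=1$ were studied by Lin \cite{Lin}.

We begin by settling the Euclidean problem for any number of summands.

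\begin{theorem}\label{th1}
For all $r\geq 1$ and $a_1,\dots,a_r\geq 1$,
\[ e(\E^{a_1}\oplus_\infty\dots\oplus_\infty\E^{a_r})=(a_1+1)\cdots(a_r+1).\]
In particular, $e(\E^4\oplus_\infty\E^4)=25$.
\end{theorem}
The proof, in Section~\ref{sec:inf}, replaces the Borsuk number by the theta function of Lov\'asz \cite{Lovasz}.

Next we determine how far \eqref{product} can fail when the second summand is arbitrary.
Given a sequence $x_1,\dots,x_k\in X$ with all distances at most $1$ (repetitions allowed), let $\alpha$ be the largest length of a subsequence with all distances less than $1$.
The \emph{fractional Borsuk number} $b^*(X)$ is the supremum of $k/\alpha$ over all such sequences (compare Hujter and L\'angi \cite{HL}).
Clearly $e(X)\leq b^*(X)\leq b_f(X)$.

\begin{theorem}\label{th2}
For every normed space $X$,
\[ \sup_Y\frac{e(X\oplus_\infty Y)}{e(Y)}=b^*(X).\]
In particular, \eqref{product} holds for all $Y$ if and only if $b^*(X)=e(X)$.
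\end{theorem}
For example, Bondarenko \cite{Bondarenko} found $416$ points in $\E^{65}$ of which no $6$ have smaller diameter than the whole set.
Hence $e(\E^{65}\oplus_\infty Y)>83\,e(Y)$ for some $Y$, although $e(\E^{65})=66$.
The failure can be much larger, even when both summands are almost Euclidean.

\begin{theorem}\label{th3}
Let $0<\eps\leq 10^{-3}$ and let $d$ be sufficiently large.
There is a $d$-dimensional space $Y$ at Banach--Mazur distance at most $1+6\eps$ from $\E^d$ such that
\[ e(Y)<25d \qquad\text{and}\qquad e(Y\oplus_\infty Y)\geq\bigl\lfloor\tfrac12\exp(\eps^2d/4)\bigr\rfloor.\]
\end{theorem}
Theorems~\ref{th2} and~\ref{th3} are proved in Section~\ref{sec:lower}, by realizing a given graph in a norm that is otherwise generic.

Finally we show that for finite $p$ the product behaviour of Theorem~\ref{th1} disappears.

\begin{theorem}\label{th4}
For each $1\leq p<\infty$ and $r\geq 1$ there is a constant $C_{p,r}$ such that for all $a_1,\dots,a_r\geq 1$,
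\[ e(\E^{a_1}\oplus_p\dots\oplus_p\E^{a_r})\leq C_{p,r}(a_1+\dots+a_r).\]
\end{theorem}
The largest summand alone shows that this is the correct order of growth.
For $2\leq p\leq 4$ these spaces embed in $L_p$, and a linear bound can also be obtained from the argument of Ge, Xu and Zhou \cite{GXZ}.
For general $p$ we know of no earlier linear bound, even for $r=2$.
Some dependence on $r$ is needed, since $e(\ell_1^n)/n$ was recently shown to be unbounded \cite{Taxicab}.
The proof in Section~\ref{sec:finite} uses Ramsey's theorem, and we make no attempt to estimate $C_{p,r}$.

\section{Upper bounds for $p=\infty$}\label{sec:inf}
We write $I$ for the identity matrix, $J$ for the all-ones matrix, $A\circ B$ for the entrywise product, $\ip{A}{B}=\sum_{i,j}A_{ij}B_{ij}$, and $A\succeq B$ if $A-B$ is positive semidefinite.
We need two classical results.
By Jung's theorem \cite{Jung}, a set of diameter at most $1$ in $\E^a$ lies in a ball of radius $\sqrt{a/(2a+2)}$.
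By \cite[Theorems 3 and 4]{Lovasz}, for any graph on $\{1,\dots,m\}$ the following two numbers have a common value $\vartheta$:
\begin{itemize}
\item the maximum of $\ip{B}{J}$ over all $B\succeq 0$ with $\tr B=1$ and $B_{ij}=0$ for adjacent $i,j$;
\item the minimum of the largest eigenvalue of a symmetric matrix $A$ with $A_{ij}=1$ whenever $i,j$ are equal or non-adjacent.
\end{itemize}
The next lemma can also be derived from the work of de Carli Silva and Tun\c{c}el \cite{CST} on unit-distance representations inside balls.
We give a direct proof.
It ends by summing the distance polynomials against weights so that a sum of squares remains, a device used for $\ell_4^d$ in \cite{Kusner}.

\begin{lemma}\label{lem:theta}
Let $x_1,\dots,x_m\in\E^a$, not necessarily distinct, have all distances at most $1$.
Then there is a matrix $Q\succeq\frac{1}{a+1}J$ with $Q_{ii}=1$ for all $i$, and $Q_{ij}=0$ whenever $\abs{x_i-x_j}=1$.
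\end{lemma}
\begin{proof}
Let distinct $i,j$ be adjacent if $\abs{x_i-x_j}<1$, and let $B$ attain the maximum $\vartheta$ for this graph.
For every diagonal matrix $D$ we have $\ip{DBD}{J}\leq\vartheta\tr(DBD)$, with equality at $D=I$.
Differentiating with respect to $D_{ii}$ gives
\begin{equation}\label{rowsum}
\sum_j B_{ij}=\vartheta B_{ii}\geq 0\qquad (i=1,\dots,m).
\end{equation}
By Jung's theorem we may translate so that $1-2\abs{x_i}^2\geq 1/(a+1)$ for all $i$.
Since $B_{ij}(1-\abs{x_i-x_j}^2)=0$ for $i\neq j$, it follows from \eqref{rowsum} that
\begin{align*}
1&=\sum_{i,j}B_{ij}(1-\abs{x_i-x_j}^2)\\
&=\sum_i\vartheta B_{ii}(1-2\abs{x_i}^2)+2\sum_{i,j}B_{ij}\,x_i\cdot x_j\;\geq\;\frac{\vartheta}{a+1},
\end{align*}
where the last sum is non-negative because $B\succeq 0$.
Thus $\vartheta\leq a+1$, and there is a symmetric $A\preceq(a+1)I$ with $A_{ij}=1$ if $i=j$ or $\abs{x_i-x_j}=1$.
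Take $Q=I+(J-A)/(a+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
A product of regular simplices gives the lower bound.
Let $\{x_1,\dots,x_m\}$ be $1$-equilateral in the sum, and for each $l$ apply Lemma~\ref{lem:theta} to $x_1^l,\dots,x_m^l$ to obtain $Q_l$.
For $i\neq j$ there is an $l$ with $\abs{x_i^l-x_j^l}=1$, so $Q_1\circ\dots\circ Q_r=I$.
If $Q\succeq\kappa J$ and $Q'\succeq\kappa'J$ with $\kappa,\kappa'>0$, then by the Schur product theorem
\[ Q\circ Q'-\kappa\kappa'J=(Q-\kappa J)\circ Q'+\kappa(Q'-\kappa'J)\succeq 0.\]
Hence $I\succeq J/\prod_l(a_l+1)$.
Evaluating both sides at the all-ones vector gives $m\geq m^2/\prod_l(a_l+1)$.
\end{proof}

\section{Lower bounds for $p=\infty$}\label{sec:lower}
The following proposition places any graph among the diameters of a set in a space of logarithmic dimension, without creating equilateral sets much larger than the dense subgraphs of the graph.
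The use of facets at generic heights to limit the number of unit distances goes back to Matou\v{s}ek \cite{Matousek} and to Alon, Buci\'c and Sauermann \cite{ABS}.

\begin{proposition}\label{prop}
Let $0<\eps\leq10^{-3}$, $d\geq 1$, and let $H$ be a graph whose vertex set $V$ has at most $\exp(\eps^2d/4)$ elements.
There are a $d$-dimensional space $Y$ at Banach--Mazur distance at most $1+6\eps$ from $\E^d$, and points $y_v\in Y$ $(v\in V)$, such that
\begin{enumerate}
\item[(a)] $\norm{y_u-y_v}\leq 1$ for all $u,v$, with equality if $uv$ is an edge;
\item[(b)] if $Y$ has an equilateral set of size $t$, then some set of at least $t-2d-1$ vertices of $H$ contains at most $dt$ non-adjacent pairs.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a subset of $\E^d$ \emph{almost regular} if the squared distance between any two of its points is within $9\eps$ of $1$.
For points $z_i$ of such a set, the identity
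\[ 2(z_1-z_2)\cdot(z_3-z_4)=\abs{z_1-z_4}^2+\abs{z_2-z_3}^2-\abs{z_1-z_3}^2-\abs{z_2-z_4}^2\]
shows that
\begin{equation}\label{formal}
\bigl|(z_1-z_2)\cdot(z_3-z_4)-\tfrac12(\delta_{13}+\delta_{24}-\delta_{14}-\delta_{23})\bigr|\leq 18\eps,
\end{equation}
where $\delta_{ij}$ is $1$ if $z_i=z_j$ and $0$ otherwise.
If $z_1\neq z_2$, $z_3\neq z_4$ and $(z_1,z_2)\neq(z_3,z_4)$, it follows that
\begin{equation}\label{apart}
\abs{(z_1-z_2)-(z_3-z_4)}\geq\sqrt{1-54\eps}>0.9.
\end{equation}

Choose the $y_v$ independently and uniformly from $\{\pm(2d)^{-1/2}\}^d$.
By Hoeffding's inequality, $\abs{y_u\cdot y_v}>\eps/2$ has probability at most $2\exp(-\eps^2d/2)$ for $u\neq v$.
We may therefore fix a choice for which all $y_{uv}:=y_u-y_v$ with $u\neq v$ satisfy $1-\eps\leq\abs{y_{uv}}^2\leq1+\eps$.
In particular, the $y_v$ form an almost regular set.

Let $N$ be a finite set of unit vectors such that $\max_{a\in N}\abs{a\cdot x}\geq\abs{x}/(1+\eps)$ for all $x$, and let $F$ be the countable field generated by their coordinates.
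Choose numbers $h_a\in(1+\eps,1+2\eps)$, $a\in N$, that are linearly independent over $F$.
Let $Y$ be $\R^d$ with the unit ball $K$ given by
\[ \abs{x\cdot y_{uv}}\leq\abs{y_{uv}}^2\quad(uv\text{ an edge}),\qquad \abs{x\cdot a}\leq h_a\quad(a\in N).\]
Then $K$ lies between the Euclidean balls of radii $1-\eps$ and $1+4\eps$, which gives the bound on the Banach--Mazur distance.
By \eqref{formal}, $\abs{y_{u'v'}\cdot y_{uv}}\leq\frac12+18\eps<\abs{y_{uv}}^2$ for $\{u',v'\}\neq\{u,v\}$.
Also $\abs{y_{u'v'}\cdot a}\leq 1+\eps<h_a$.
Thus (a) holds.

If $\norm{x}=1$, then one of the defining inequalities is tight.
That is, $x\cdot w=\abs{w}^2$, where $w=y_{uv}$ for an edge $uv$ in some order, or $w=\pm h_aa$ for some $a\in N$.
In either case
\begin{equation}\label{near}
\abs{x-w}^2=\abs{x}^2-\abs{w}^2\leq(1+4\eps)^2-(1-\eps)^2<(1/9)^2.
\end{equation}

Now let $S$ be a $1$-equilateral set in $Y$ of size $t$.
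It is almost regular.
Call a pair $\{x,x'\}\subset S$ \emph{special} if for $x-x'$ the vector $w$ may be taken to be some $y_{uv}$.
Otherwise call it \emph{ordinary}, and label it with an $a\in N$ for which $\abs{(x-x')\cdot a}=h_a$.
By \eqref{apart} and \eqref{near}, different ordinary pairs have different labels.
For each label $a$, the number $h_a$ lies in the $F$-linear span of the $dt$ coordinates of the points of $S$.
So there are at most $dt$ ordinary pairs.

Hence some $x_0\in S$ lies in at most $2d$ ordinary pairs.
Let $S'$ be the set of points that form a special pair with $x_0$, so that $\abs{S'}\geq t-2d-1$.
For $x\in S'$ choose an ordered edge $(u(x),v(x))$ such that $x-x_0$ is within $1/9$ of $y_{u(x)v(x)}$.
For distinct $x,x'\in S'$, \eqref{formal} shows that $(x-x_0)\cdot(x'-x_0)$ is within $18\eps$ of $\frac12$.
Therefore $y_{u(x)v(x)}\cdot y_{u(x')v(x')}$ is within $\frac14$ of $\frac12$.
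By \eqref{formal} again, exactly one of the equations $u(x)=u(x')$ and $v(x)=v(x')$ holds.

As this is true for all pairs in $S'$, one of the functions $u$, $v$ is constant on $S'$, and the other, say $\phi$, is injective.
Then $x-x'$ is within $2/9$ of $\pm y_{\phi(x)\phi(x')}$ for all distinct $x,x'\in S'$.
If $\{x,x'\}$ is special, then $x-x'$ is also within $1/9$ of the vector of an edge, and by \eqref{apart} this edge is $\phi(x)\phi(x')$.
Thus $\phi(S')$ contains at most $dt$ non-adjacent pairs, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $S$ be $1$-equilateral in $X\oplus_\infty Y$.
Its $X$-components have all distances at most $1$, so at least $\abs{S}/b^*(X)$ of its points have $X$-components at mutual distances less than $1$.
The $Y$-components of these points are at mutual distance $1$.
Hence $\abs{S}\leq b^*(X)e(Y)$.

Conversely, take $x_1,\dots,x_k\in X$ and $\alpha$ as in the definition of $b^*(X)$, and let $n\to\infty$.
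Let $H$ have vertex set $\{1,\dots,k\}\times\{1,\dots,n\}$, with distinct vertices $(i,s)$ and $(j,s')$ adjacent if $\norm{x_i-x_j}<1$.
Apply Proposition~\ref{prop} with $\eps=10^{-3}$ and $d=O(\log n)$.
By (a), the $kn$ points $(x_i,y_{(i,s)})$ are $1$-equilateral in $X\oplus_\infty Y$.

Let $t=e(Y)$, and let $U$ be the set of vertices given by (b).
Note that $t\leq kn+2d+1$.
If $U$ has more than $\sqrt{dt}$ vertices with first coordinate $i$, and also more than $\sqrt{dt}$ with first coordinate $j$, then $\norm{x_i-x_j}<1$.
So there are at most $\alpha$ such indices, and
\[ t\leq 2d+1+\alpha n+k\sqrt{dt}=\alpha n+o(n).\]
Thus $e(X\oplus_\infty Y)/e(Y)\geq k/\alpha-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $n=\lfloor\frac12\exp(\eps^2d/4)\rfloor$.
There is a graph $G$ on $n$ vertices in which, for every set of at least $d$ vertices, between one quarter and three quarters of the pairs are edges.
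Indeed, by Hoeffding's inequality a uniformly random graph fails this with probability at most $\sum_{k\geq d}2n^k\exp(-k(k-1)/16)<1$.
Apply Proposition~\ref{prop} to the disjoint union $H$ of $G$ and its complement.
If $v'$ denotes the copy of the vertex $v$ of $G$ in the complement, then by (a) the $n$ points $(y_v,y_{v'})$ are $1$-equilateral in $Y\oplus_\infty Y$.

Any set of $k\geq 2d$ vertices of $H$ has $k_1\geq k/2$ vertices in one of the two parts.
Its number of non-adjacent pairs is therefore at least
\[ k_1(k-k_1)+k_1(k_1-1)/8\geq k(k-1)/16.\]
For $k\geq 23d-1$ this exceeds $25d^2$.
By (b), $Y$ has no equilateral set of size $25d$.
\end{proof}

\section{Upper bounds for $1\leq p<\infty$}\label{sec:finite}
Fix $p$ and $r$, and put $q=p/2$.
Suppose that Theorem~\ref{th4} is false.
Then there is a sequence of $1$-equilateral sets $S$, each in an $\ell_p$ sum of $r$ Euclidean spaces of total dimension $d$, with $\abs{S}/d\to\infty$.
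All asymptotic notation refers to this sequence, and is uniform in the points involved.

The plan is to expand the distance in powers of the inner products in the summands, and to find a projection of small rank on which the linear term dominates.
As in Alon and Pudl\'ak \cite{AP}, the contradiction comes from comparing the distance matrix with a matrix of small rank.

For a positive integer $k$, let the \emph{$k$-colour} of a pair $\{x,y\}\subset S$ be the vector $(u_1,\dots,u_r)$ with $u_l=\lfloor k\abs{x^l-y^l}^2\rfloor/k$.
There are at most $(k+1)^r$ colours, and each colour that occurs satisfies
\begin{equation}\label{colour}
\sum_l u_l^q\leq 1\leq\sum_l(u_l+1/k)^q.
\end{equation}

\begin{lemma}\label{lem:sphere}
After translating, and passing to subsets and a subsequence, we may assume that still $\abs{S}/d\to\infty$, and that there are constants $\rho_1,\dots,\rho_r\geq 0$ with $\sum_l\rho_l^q=1$ and $2\abs{x^l}^2=\rho_l+o(1)$ for all $x\in S$ and all $l$.
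\end{lemma}
\begin{proof}
Fix $k$.
Choose a point of $S$, keep only the points joined to it in the most frequent $k$-colour, and repeat this $k(k+1)^r$ times.
Some colour $(u_l)$ is used at least $k$ times.
If $\abs{S}$ is large, we thus obtain points $y_1,\dots,y_k$ and a set $S'$ with $\abs{S'}\geq c_k\abs{S}$, where $c_k>0$ depends only on $k$ and $r$, such that all pairs $\{y_i,y_j\}$ and $\{y_i,x\}$, $x\in S'$, have colour $(u_l)$.
Translate so that $\sum_iy_i=0$.
Then for $x\in S'$,
\[ 2\abs{x^l}^2=\frac2k\sum_i\abs{x^l-y_i^l}^2-\frac1{k^2}\sum_{i,j}\abs{y_i^l-y_j^l}^2=u_l+O(1/k).\]
Let $k\to\infty$ so slowly that $\abs{S'}/d\to\infty$, and pass to a subsequence on which each $u_l$ has a limit $\rho_l$.
By \eqref{colour}, $\sum_l\rho_l^q=1$.
\end{proof}

Let $L=\{l:\rho_l>0\}$, and write $\hat x^l=x^l/\abs{x^l}$ for $l\in L$.

\begin{lemma}\label{lem:few}
For each $0<\eps<1$ there is a constant $\Delta$ such that the following holds for all but finitely many $S$ in the sequence.
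If $l\in L$ and $\abs{w}\leq1$, then at most $\Delta$ points $x\in S$ satisfy $\abs{\hat x^l\cdot w}>\eps$.
\end{lemma}
\begin{proof}
Fix $\eta>0$ so small that for each $l\in L$,
\begin{equation}\label{eta}
((1-\eps^2)\rho_l+\eta)^q+\sum_{j\neq l}(\rho_j+\eta)^q<1,
\end{equation}
and fix $k>2/\eta$.
Let $\Delta$ be large in terms of $k$ and $r$, and suppose that the conclusion fails for some $l$ and $w$.
By Ramsey's theorem, after possibly replacing $w$ by $-w$, there are $x_1,\dots,x_k\in S$ with all $\hat x_i^l\cdot w>\eps$ and with all pairs of the same $k$-colour $(u_j)$.
Their centroid $z$ satisfies $2\abs{z^l}^2\geq\eps^2\rho_l-o(1)$.
For every $j$,
\[ u_j-\frac1k\leq\frac1{k^2}\sum_{i,i'}\abs{x_i^j-x_{i'}^j}^2=\frac2k\sum_i\abs{x_i^j}^2-2\abs{z^j}^2=\rho_j-2\abs{z^j}^2+o(1).\]
Far enough along the sequence, \eqref{eta} now gives $\sum_j(u_j+1/k)^q<1$, contradicting \eqref{colour}.
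\end{proof}

The last lemma allows us to move the points slightly.

\begin{lemma}\label{lem:factor}
There are bounded, uniformly continuous maps $\Phi,\Psi$ from the unit ball of $\ell_2$ to a Hilbert space such that $\abs{x-y}^p=\Phi(x)\cdot\Psi(y)$.
\end{lemma}
\begin{proof}
Write $p=k\beta$ with $k$ a positive integer and $0<\beta\leq 2$.
By a theorem of Schoenberg \cite{Schoenberg} there is a map $f\colon\ell_2\to\ell_2$ with $f(0)=0$ and $\abs{f(x)-f(y)}^2=\abs{x-y}^\beta$.
Let $\Phi(x)$ and $\Psi(y)$ be the $k$-th tensor powers of $(\abs{f(x)}^2,1,f(x))$ and $(1,\abs{f(y)}^2,-2f(y))$.
\end{proof}

We also use the following consequence of the Cauchy--Schwarz inequality.
If $P$ is an $m\times m$ orthogonal projection and $M_{ij}=u_i\cdot v_j$ for vectors with $\abs{u_i}\leq\mu$ and $\abs{v_j}\leq\nu$, then
\begin{equation}\label{cs}
\abs{\ip{P}{M}}\leq\mu\nu m.
\end{equation}
The Frobenius norm of a matrix $M$ is denoted by $\norm{M}_F$, and functions are applied to matrices entrywise.

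\begin{proof}[Proof of Theorem~\ref{th4}]
Write $(1-t)^q=1-qt+\psi(t)$, so that $\psi(t)=\sum_{j\geq2}c_jt^j$ for $\abs{t}<1$.
Choose $C$, depending only on $p$, such that $\abs{\psi}\leq C$ on $[-1,1]$, and $\abs{\psi'(t)}\leq C\abs{t}$ and $\sum_j\abs{c_jt^j}\leq Ct^2$ for $\abs{t}\leq\frac12$.
Let $\rho=\min_{l\in L}\rho_l$.
Fix first $\delta$ and then $\eps$ in $(0,\frac12)$ so that
\begin{equation}\label{choice}
q\rho^q\delta>C\delta^2+2C\eps\sqrt r,
\end{equation}
and take $\Delta$ from Lemma~\ref{lem:few}.

Consider all triples $(l,W,T)$, where $l\in L$, $W$ is a non-zero subspace of the $l$-th summand, $T\subset S$, and for each $x\in T$ the orthogonal projection of $\hat x^l$ onto $W$ has squared length at least $\delta$.
Let $\Lambda$ be the maximum of $\abs{T}/\dim W$ over these triples, and let $(l_0,W,T)$ attain it.
Taking a whole summand and the whole of $S$ shows that $\Lambda\geq\abs{S}/d\to\infty$.

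For $l\in L$, let $W_l$ be the span of the eigenvectors of $\sum_{x\in T}\hat x^l(\hat x^l)^{\top}$ with eigenvalue greater than $2r\Lambda$.
This matrix has trace $\abs{T}$, so $\dim W_l\leq\abs{T}/(2r\Lambda)$.
By the maximality of $\Lambda$, at most $\abs{T}/(2r)$ points $x\in T$ are such that the projection of $\hat x^l$ onto $W_l$ has squared length at least $\delta$.
Remove these points for all $l\in L$.
The remaining set $T'$ has $m\geq\abs{T}/2$ points, and from now on all matrices are indexed by $T'$.

Let $G_l$ be the Gram matrix of the vectors $\hat x^l$, and write $G_l=G_l'+G_l''$, where $G_l'$ and $G_l''$ are the Gram matrices of their projections onto $W_l$ and $W_l^\perp$.
The diagonal entries of $G_l'$ are less than $\delta$.
The matrix $G_l''$ has trace at most $m$ and eigenvalues at most $2r\Lambda$, so
\begin{equation}\label{frob}
\norm{G_l''}_F^2\leq 2r\Lambda m.
\end{equation}
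Let $G_W$ be the Gram matrix of the projections of the vectors $\hat x^{l_0}$ onto $W$, and let $P$ be the orthogonal projection onto the range of $G_W$.
Since $G_{l_0}\succeq G_W$, we have
\begin{equation}\label{signal}
\norm{P}_F^2=\rank P\leq\dim W\leq\frac{2m}{\Lambda},\qquad \ip{P}{G_{l_0}}\geq\tr G_W\geq\delta m.
\end{equation}

The matrix with entries $\sum_l\abs{x^l-y^l}^p$ is $J-I$.
Replace $x^l$ by $\sqrt{\rho_l/2}\,\hat x^l$ for $l\in L$, and by $0$ for $l\notin L$.
This moves each $x^l$ by $o(1)$, so by Lemma~\ref{lem:factor} and \eqref{cs} it changes the inner product of this matrix with $P$ by $o(m)$.
The new matrix is $\sum_{l\in L}\rho_l^q(J-qG_l+\psi(G_l))$.
As $\sum_l\rho_l^q=1$, the terms in $J$ cancel, and we obtain
\begin{equation}\label{main}
\rank P=\sum_{l\in L}\rho_l^q\bigl(q\ip{P}{G_l}-\ip{P}{\psi(G_l)}\bigr)+o(m).
\end{equation}

It remains to bound the non-linear terms.
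The $j$-th entrywise power of $G_l'$ is the Gram matrix of vectors of squared length less than $\delta^j$.
Hence by \eqref{cs},
\begin{equation}\label{high}
\abs{\ip{P}{\psi(G_l')}}\leq\sum_{j\geq2}\abs{c_j}\delta^jm\leq C\delta^2m.
\end{equation}
Each column of $G_l$ or $G_l'$ has the form $(\hat x^l\cdot w)_{x\in T'}$ with $\abs{w}\leq1$.
By Lemma~\ref{lem:few}, outside a set of at most $2\Delta m$ positions the entries of both matrices are at most $\eps$ in absolute value.
There the entries of $\psi(G_l)-\psi(G_l')$ are at most $C\eps$ times those of $G_l''$ in absolute value, and in the exceptional positions they are at most $2C$.
By \eqref{frob} and \eqref{signal},
\begin{equation}\label{low}
\begin{split}
\abs{\ip{P}{\psi(G_l)-\psi(G_l')}}&\leq\sqrt{2m/\Lambda}\,\bigl(C\eps\sqrt{2r\Lambda m}+2C\sqrt{2\Delta m}\bigr)\\
&=2C\eps\sqrt r\,m+o(m).
\end{split}
\end{equation}
Finally, $\ip{P}{G_l}\geq0$ for all $l\in L$.
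Substituting \eqref{signal}, \eqref{high} and \eqref{low} into \eqref{main} and dividing by $m$ gives
\[ \frac{2}{\Lambda}\geq q\rho^q\delta-C\delta^2-2C\eps\sqrt r-o(1).\]
Since $\Lambda\to\infty$, this contradicts \eqref{choice}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS}
N.~Alon, M.~Buci\'c, and L.~Sauermann, \emph{Unit and distinct distances in typical norms}, Geom.\ Funct.\ Anal.\ \textbf{35} (2025), 1--42.

\bibitem{AP}
N.~Alon and P.~Pudl\'ak, \emph{Equilateral sets in $l_p^n$}, Geom.\ Funct.\ Anal.\ \textbf{13} (2003), 467--482.

\bibitem{Bondarenko}
A.~Bondarenko, \emph{On Borsuk's conjecture for two-distance sets}, Discrete Comput.\ Geom.\ \textbf{51} (2014), 509--515.

\bibitem{CST}
M.~K.~de Carli Silva and L.~Tun\c{c}el, \emph{Optimization problems over unit-distance representations of graphs}, Electron.\ J.\ Combin.\ \textbf{20} (2013), no.~1, Paper 43.

\bibitem{CGTX}
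R.~Chen, F.~Gui, J.~Tang, and N.~Xiong, \emph{Few distance sets in $\ell_p$ spaces and $\ell_p$ product spaces}, European J.\ Combin.\ \textbf{102} (2022), 103459. arXiv:2009.12512.

\bibitem{GXZ}
H.-J.~Ge, Z.~Xu, and Y.~Zhou, \emph{Kusner's conjecture: Exact values and linear bounds}, arXiv:2606.03987.

\bibitem{HL}
M.~Hujter and Z.~L\'angi, \emph{On the multiple Borsuk numbers of sets}, Israel J.\ Math.\ \textbf{199} (2014), 219--239.

\bibitem{Jung}
H.~Jung, \emph{\"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst}, J.\ Reine Angew.\ Math.\ \textbf{123} (1901), 241--257.

\bibitem{Taxicab}
\emph{Kusner's conjecture is false for $p=1$: Equilateral sets beyond every linear bound}, preprint, arXiv:2612.20038.

\bibitem{Lin}
A.~Lin, \emph{Equilateral sets in the $\ell_1$ sum of Euclidean spaces}, arXiv:1811.04783.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans.\ Inform.\ Theory \textbf{25} (1979), 1--7.

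\bibitem{Matousek}
J.~Matou\v{s}ek, \emph{The number of unit distances is almost linear for most norms}, Adv.\ Math.\ \textbf{226} (2011), 2618--2628.

\bibitem{Petty}
C.~M.~Petty, \emph{Equilateral sets in Minkowski spaces}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{29} (1971), 369--374.

\bibitem{Schoenberg}
I.~J.~Schoenberg, \emph{Metric spaces and positive definite functions}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{44} (1938), 522--536.

\bibitem{Kusner}
K.~J.~Swanepoel, \emph{A problem of Kusner on equilateral sets}, Arch.\ Math.\ (Basel) \textbf{83} (2004), 164--170.

\bibitem{Survey}
K.~J.~Swanepoel, \emph{Combinatorial distance geometry in normed spaces}, New Trends in Intuitive Geometry, Bolyai Soc.\ Math.\ Stud., vol.~27, Springer, 2018, pp.~407--458. arXiv:1702.00066.

\end{thebibliography}
\end{document}
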